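\documentclass[journal,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,cite}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\CN}{\mathcal{N}_{\mathbb{C}}}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\Cs}{C_{\mathrm{sum}}}

\begin{document}

\title{Sum Capacity of the Massive MIMO Downlink with Spatially Correlated Rician Fading}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the capacity of a Massive MIMO (multiple-input multiple-output) downlink with fast, spatially correlated Rician fading, where each user knows its channel and the base station knows only the statistics or an estimate. We prove an upper bound that holds for every code, all line-of-sight (LoS) vectors and all covariance matrices. It is the dirty paper coding formula, evaluated with the second-moment matrices of the channels. When the users can be separated by beams, as under favorable propagation with well-conditioned scattering, the bound gives the sum capacity as an explicit power control formula, which rate splitting attains. The error per user is $3\ln\ln\mathsf{INR}+O(1)$ nats, where $\mathsf{INR}$ is the largest ratio of scattered power to noise. It is uniform in the numbers of antennas and users, and the pathlosses and Rician factors are arbitrary. The double logarithm is necessary: with $K$ users, the worst-case excess of the sum capacity over the formula is $(K-1+o(1))\ln\ln\mathsf{INR}$. We also approximate the entire capacity region for large arrays, and for two users with unrestricted statistics.
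\end{abstract}

\begin{IEEEkeywords}
Massive MIMO, spatially correlated Rician fading, broadcast channel, imperfect channel knowledge, rate splitting.
\end{IEEEkeywords}

\section{Introduction}

A Massive MIMO (multiple-input multiple-output) base station (BS) separates its user equipments (UEs) by beamforming \cite{Marzetta}. The beams are computed from imperfect channel state information (CSI), so part of every signal leaks to the other UEs. The usual spectral efficiency (SE) analysis treats this leakage as noise. In this way, achievable SEs have been obtained for spatially correlated Rayleigh fading \cite{BHS} and, by \"Ozdogan, Bj\"ornson and Larsson \cite{OBL}, for spatially correlated Rician fading with a line-of-sight (LoS) path. These are lower bounds, and they leave open how much a better code could deliver.

With perfect CSI, dirty paper coding (DPC) achieves the downlink (DL) capacity region \cite{WSS}. With imperfect CSI at the BS, the capacity is a long-standing open problem. Lapidoth, Shamai and Wigger \cite{LSW} conjectured that a fixed level of channel uncertainty reduces the degrees of freedom (DoF) to one, and Davoodi and Jafar \cite{DJ} proved this by the method of aligned image sets. Rate splitting, which adds a common stream to the beamformed private streams \cite{JC,Dai}, achieves the $K$-user DoF region when the channel strengths are of the same order \cite{PC}. Unequal strengths are described by the generalized DoF (GDoF). These have been found for two UEs and for symmetric $K$-user channels \cite{DYJ}, and for three UEs in a range of parameters \cite{DJ3}.

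\subsection{Main Contributions}

Three obstacles keep these upper bounds from being applied to Massive MIMO. First, they contain $o(\ln P)$ terms, where $P$ is the transmit power, that are not uniform in the number of antennas. Second, they describe the uncertainty by bounds on the densities of individual channel coefficients, which does not capture general covariance matrices. Third, the UEs in a cell have very different pathlosses and Rician factors, and to the best of our knowledge even the sum GDoF has been unknown in that case. Our results are as follows:

\begin{itemize}
\item We bound the capacity region for arbitrary correlated Rician statistics, with an explicit remainder that does not depend on the number of antennas or on the LoS components (Theorem~\ref{th:outer}).

\item We determine the sum capacity for any number of separable UEs with arbitrary gains, at every signal-to-noise ratio (SNR), up to a doubly logarithmic gap per UE (Theorem~\ref{th:sum}). The result extends to pilot-contaminated channel estimates (Corollary~\ref{cor:mmse}).

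\item We approximate the whole capacity region when the array gain exceeds the near-far spread, and also for two UEs with arbitrary statistics (Theorem~\ref{th:region}).

\item We show that a doubly logarithmic gap per UE cannot be avoided, and we find its exact worst-case coefficient (Theorem~\ref{th:sharp}).
\end{itemize}

The upper bounds are proved for fast fading. Like the bounded density assumption of \cite{DJ}, this excludes codes that exploit a constant unknown channel over several samples. The lower bounds hold for any coherence block length.

\section{Channel and System Model}

A BS with $M\ge2$ antennas sends independent messages to $K$ single-antenna UEs. In sample $t$, UE $k$ receives
\begin{equation}
y_{k,t}=\mb{h}_{k,t}^H\mb{x}_t+n_{k,t},\qquad \mb{h}_{k,t}\sim\CN(\bar{\mb{h}}_k,\mb{R}_k),\qquad n_{k,t}\sim\CN(0,1).
\end{equation}
The channels and the noise are independent of each other and over $t$. The LoS component $\bar{\mb{h}}_k\in\mathbb{C}^M$ may be zero and the covariance matrix $\mb{R}_k\succeq\mb{0}$ may be singular. UE $k$ knows $\mb{h}_{k,t}$. The BS knows only the statistics, which is the mean only setting of \cite{OBL}. Pilot-based estimates are treated in Section~\ref{sec:mmse}.

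Every codeword of length $n$ satisfies $\sum_t\|\mb{x}_t\|^2\le nP$. Achievable rates $(r_1,\dots,r_K)$ are defined in the usual way and measured in nats per sample. The sum capacity is denoted by $\Cs$. Cooperating BSs with a total power constraint are covered by stacking their antennas, so the upper bounds also apply to multi-cell networks.

The results are expressed through
\begin{equation}
\mb{S}_k=\mb{R}_k+\bar{\mb{h}}_k\bar{\mb{h}}_k^H,\qquad
\mathsf{INR}=P\max_k\|\mb{R}_k\|_2,\qquad
\ell=\ln\big(4+\ln(1+\mathsf{INR})\big).
\end{equation}
We fix numbers $\alpha_k\ge\beta_k\ge0$ such that
\begin{equation}\label{eq:ab}
\beta_k\mb{I}_M\preceq\mb{S}_k\preceq\alpha_k\mb{I}_M .
\end{equation}
One should think of $\alpha_k$ as the gain of the best beam for UE $k$, including the array gain, and of $\beta_k$ as the diffuse gain that no beam can avoid. We write $(x)^+=\max(x,0)$, $\mathsf{h}(\cdot)$ for differential entropy, and $\gamma=0.577\ldots$ for Euler's constant.

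\section{Downlink Capacity Upper Bound}

The next theorem makes no assumption on the statistics.

\begin{theorem}\label{th:outer}
Label the UEs in any order and let $1\ge\mu_1\ge\dots\ge\mu_K\ge0$. All achievable rates satisfy
\begin{equation}\label{eq:outer}
\sum_{k=1}^K\mu_kr_k\le D(P)+K(7+2\ell),
\end{equation}
where
\begin{equation}\label{eq:D}
D(P)=\max_{\substack{\mb{Q}_0\succeq\dots\succeq\mb{Q}_K\succeq\mb{0}\\ \tr(\mb{Q}_0)\le P}}\ \sum_{k=1}^K\mu_k\ln\frac{1+\tr(\mb{S}_k\mb{Q}_{k-1})}{1+\tr(\mb{S}_k\mb{Q}_k)} .
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:outer}.
\end{IEEEproof}

If all $\mb{R}_k$ vanish, \eqref{eq:D} is the weighted sum rate of DPC, where UE $k$ is assigned the covariance matrix $\mb{Q}_{k-1}-\mb{Q}_k$. The theorem says that the same formula remains an upper bound under fading, up to the stated remainder, once $\bar{\mb{h}}_k\bar{\mb{h}}_k^H$ is replaced by $\mb{S}_k$. For the sum rate we may choose the order that gives the \emph{smallest} bound. This choice is immaterial under perfect CSI but essential below.

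The proof shares its starting point with \cite{DJ}: two distant codewords rarely look alike through a random channel. We use this to show that a UE that decodes its message almost knows a noisy version of the entire vector $\mb{S}_k^{1/2}\mb{x}_t$. The noise levels are selected by minimizing a potential similar to the one in the replica formula for random linear estimation \cite{RP}. At the minimizer, the \emph{total} error in estimating this vector is at most the noise variance of \emph{one} coordinate, which removes the dependence on $M$. The matrices $\mb{Q}_k$ are the error covariance matrices that remain as the knowledge of the UEs is pooled, one UE at a time.

\section{Downlink Capacity with Rate Splitting}

In rate splitting, a served UE first decodes and removes a common stream. It then decodes its private stream, treating the other private streams as noise. This matches the upper bound under the following condition.

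\begin{definition}\label{def:sep}
The UEs are \emph{$c$-separable}, where $c\ge1$, if there are unit vectors $\mb{w}_1,\dots,\mb{w}_K$ such that
\begin{equation}
\mb{w}_k^H\mb{S}_k\mb{w}_k\ge\alpha_k/c,\qquad \mb{w}_k^H\mb{S}_i\mb{w}_k\le c\,\beta_i\quad\text{for all } i\ne k .
\end{equation}
\end{definition}

Two standard propagation models have this property.

\emph{LoS separation:} Suppose that $M\ge K$ and that each $\mb{R}_k$ has condition number at most $\kappa$. Let $\lambda>0$ be the smallest eigenvalue of the Gram matrix of the normalized non-zero LoS vectors. Take $\beta_k=\lambda_{\min}(\mb{R}_k)$ and $\alpha_k=\|\bar{\mb{h}}_k\|^2+\|\mb{R}_k\|_2$. Zero-forcing beams satisfy $\bar{\mb{h}}_i^H\mb{w}_k=0$ for $i\ne k$ and $|\bar{\mb{h}}_k^H\mb{w}_k|^2\ge\lambda\|\bar{\mb{h}}_k\|^2$. Hence we can take
\begin{equation}\label{eq:c}
c=\max(\kappa,1/\lambda).
\end{equation}

\emph{Angular separation:} Suppose that $\mb{S}_k=\beta_k\mb{I}_M+\mb{B}_k$, where the low-rank matrix $\mb{B}_k\succeq\mb{0}$ collects the LoS path and the scattering clusters, as in the low-rank models of \cite{JSDM}. Project the principal eigenvector of $\mb{B}_k$ away from the ranges of the other $\mb{B}_i$. If it keeps a fraction $\lambda$ of its energy for every $k$, the normalized projections give $c=1/\lambda$ with $\alpha_k=\|\mb{S}_k\|_2$. Here the condition numbers are unrestricted.

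\subsection{Sum Capacity with Mean Only Estimator}

Label the UEs so that $\beta_1\ge\dots\ge\beta_K$, and define
\begin{equation}\label{eq:F}
F(P)=\max_{\substack{p_1,\dots,p_K\ge0\\ p=\sum_kp_k\le P}}\left\{\ln\frac{1+\beta_1P}{1+\beta_1p}+\sum_{k=1}^K\ln\left(1+\frac{\alpha_kp_k}{1+\beta_kp}\right)\right\}.
\end{equation}
Our main result is the following.

\begin{theorem}\label{th:sum}
For all $M$, $K$, $P$ and all channel statistics,
\begin{equation}\label{eq:sumup}
\Cs\le F(P)+K(9+3\ell).
\end{equation}
If the UEs are $c$-separable, then rate splitting with one common stream and Gaussian codebooks gives
\begin{equation}\label{eq:sumlow}
\Cs\ge F(P)-(K+1)(2+2\ln c).
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:sum}.
\end{IEEEproof}

The sum over $k$ in \eqref{eq:F} has the familiar form of a Massive MIMO SE expression, with a coherent gain $\alpha_kp_k$ and non-coherent interference $\beta_kp$. The first term is the rate of one common stream. Up to the gap, this term is all that nonlinear precoding, interference alignment and interference decoding can add. Further common layers are not needed for the sum rate, however widely the pathlosses are spread. The additive constants have not been optimized and are large for numerical purposes.

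\subsection{Sum Capacity with MMSE Estimator}\label{sec:mmse}

Now let the BS and the UEs know estimates $(\hat{\mb{h}}_{1,t},\dots,\hat{\mb{h}}_{K,t})$ that are jointly Gaussian and i.i.d.\ over $t$. Let $\mb{h}_{k,t}-\hat{\mb{h}}_{k,t}\sim\CN(\mb{0},\mb{C}_k)$ be independent over $t$ and independent of the estimates. This is the joint distribution produced by minimum mean squared error (MMSE) estimation, with or without pilot contamination \cite[Lemma~1]{OBL}. Put $\beta_k=\lambda_{\min}(\mb{C}_k)$ and $\alpha_k=\|\hat{\mb{h}}_k\|^2+\|\mb{C}_k\|_2$. Define $\ell$ and the constant in \eqref{eq:c} with $(\hat{\mb{h}}_k,\mb{C}_k)$ in place of $(\bar{\mb{h}}_k,\mb{R}_k)$. Then $F(P)$ and $c$ are random.

\begin{corollary}\label{cor:mmse}
With MMSE estimates,
\begin{equation}
-(K+1)(2+2\,\E\{\ln c\})\le \Cs-\E\{F(P)\}\le K(9+3\ell).
\end{equation}
\end{corollary}
\begin{IEEEproof}
See Appendix~\ref{app:sum}.
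\end{IEEEproof}

\subsection{Capacity Region}

We return to fixed statistics. A set $\mathcal{P}$ of non-negative rate vectors \emph{approximates the capacity region with loss $g$} if two conditions hold. For every achievable $\mb{r}$, the vector with entries $(r_k-7-2\ell)^+$ lies in $\mathcal{P}$. For every $\mb{r}\in\mathcal{P}$, the rates $(r_k-g)^+$ are achievable.

\begin{theorem}\label{th:region}
(a) Suppose that the UEs are $c$-separable and $\min_k\alpha_k\ge\max_k\beta_k$. Let $A_k=\ln(1+P\alpha_k)$ and $B_k=\ln(1+P\beta_k)$. The polytope
\begin{equation}\label{eq:poly}
\sum_{k\in\mathcal{S}}r_k\le\sum_{k\in\mathcal{S}}(A_k-B_k)+\min_{k\in\mathcal{S}}B_k,\qquad\emptyset\ne\mathcal{S}\subseteq\{1,\dots,K\},
\end{equation}
approximates the capacity region with loss $4+3\ln c+2\ln K$.

(b) Let $K=2$, with arbitrary statistics. Put $A_k=\ln(1+P\|\mb{S}_k\|_2)$ and
\begin{equation}\label{eq:E}
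E_k=\max_{\mb{Q}\succeq\mb{0},\ \tr(\mb{Q})\le P}\ln\frac{1+\tr(\mb{S}_k\mb{Q})}{1+\tr(\mb{S}_{3-k}\mb{Q})}.
\end{equation}
The polygon $r_k\le A_k$, $r_1+r_2\le\min(A_1+E_2,\,A_2+E_1)$ approximates the capacity region with loss $6$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:region}.
\end{IEEEproof}

Part (a) extends the DoF region of \cite{PC} to unequal gains and finite SNR. Part (b) is the counterpart of the two-user GDoF result of \cite{DYJ} for finite SNR, any array size and general spatial correlation.

\section{Asymptotic Analysis}

In this section $K$ is fixed.

\subsection{Asymptotic Analysis in the Number of Antennas}

Assumptions 1--3 of \cite{OBL} require that $\|\mb{R}_k\|_2$ and $\|\bar{\mb{h}}_k\|^2/M$ stay bounded and that $\bar{\mb{h}}_i^H\bar{\mb{h}}_k/M\to0$ for $i\neq k$. Suppose in addition that $\lambda_{\min}(\mb{R}_k)$ and $\|\bar{\mb{h}}_k\|^2/M$ stay away from zero. Then \eqref{eq:c} is bounded and Theorem~\ref{th:region}(a) applies for all large $M$. In particular,
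\begin{equation}
\Cs=\sum_{k=1}^K\ln\frac{1+P\alpha_k}{1+P\beta_k}+\ln(1+P\beta_K)+O(\ell)
\end{equation}
uniformly in $P$ and in large $M$, so the two limits may be taken in any manner. If $|\bar{\mb{h}}_i^H\bar{\mb{h}}_k|^2=O(M)$, as for a uniform linear array with distinct spatial frequencies, the maximum ratio beams $\bar{\mb{h}}_k/\|\bar{\mb{h}}_k\|$ also satisfy Definition~\ref{def:sep} with bounded $c$. The mean only precoder of \cite{OBL}, supplemented by a common stream, is then within $O(\ell)$ of the whole capacity region.

\subsection{Asymptotic Analysis in the SNR}

Let $P\alpha_k=P^{a_k}$ and $P\beta_k=P^{b_k}$ with $0\le b_k\le a_k$, and let $c$ be bounded. Substituting $p=P^{1-s}$ in Theorem~\ref{th:sum} gives the sum GDoF for arbitrary exponents:
\begin{equation}\label{eq:gdof}
\lim_{P\to\infty}\frac{\Cs}{\ln P}=\max_{0\le s\le b_1}\left\{s+\sum_{k=1}^K\big(a_k-\max(b_k,s)\big)^+\right\}.
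\end{equation}
Comparing the UEs two at a time along a chain only gives the upper bound $a_1+\sum_{k<K}(a_{k+1}-b_k)^+$. For two UEs with $(a_k,b_k)=(4,3)$ and two with $(a_k,b_k)=(1,0)$, this bound is at least $6$ in every order, whereas \eqref{eq:gdof} equals $5$. The improvement comes from the ordering of the matrices in \eqref{eq:D}, which couples all the UEs.

\subsection{Asymptotic Analysis of the Gap}

The dependence on $\ell$ in Theorem~\ref{th:sum} is a property of the channel.

\begin{theorem}\label{th:sharp}
(a) There is an absolute constant $c_0$ such that, for all $M$, $K$, $P$ and all statistics,
\begin{equation}
\Cs\le F(P)+(K-1)\ell+c_0K\ln(2K).
\end{equation}
(b) For every $K\ge2$ and $\epsilon>0$, there is a sequence of $1$-separable channels with $M=K+1$, $\mb{R}_k=\beta_k\mb{I}_M$, orthogonal LoS vectors and $\ell\to\infty$, along which
\begin{equation}
\Cs\ge F(P)+(1-\epsilon)(K-1)\ell .
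\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:sharp}.
\end{IEEEproof}

The code in part (b) shapes the interference so that it leaves gaps in the signal space of $K-1$ UEs, although the BS does not know the channels through which it leaks. The constellation adapts Sawyer's digit construction of Besicovitch sets \cite{Sawyer,Wolff}. Short extra phases deliver side information at almost no cost, in the spirit of coding across CSI states \cite{Tandon}.

\section{Conclusion}

We have bounded the DL capacity region under fast, spatially correlated Rician fading by the DPC formula with second-moment matrices. For separable UEs, linear precoding with power control and one common stream attains the sum capacity up to a doubly logarithmic gap per UE, for any system size, and the order of this gap is optimal. Two cases are not resolved here: three or more UEs that are not separable, and upper bounds for codes that exploit long coherence blocks.

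\appendices

\section{Useful Results}

The first lemma is due to Haussler and Opper \cite{HO}. We include the short proof.

\begin{lemma}\label{lem:HO}
Let $X$ take finitely many values and let $X'$ be an independent copy. Let $Y$ have density $f_x$ given $X=x$, and put $B(x,x')=\int\sqrt{f_xf_{x'}}$. Then
\begin{align}
I(X;Y)&\ge-\E_X\ln\E_{X'}B(X,X'),\label{eq:HO1}\\
\mathrm{KL}(f_x\,\|\,\E_{X'}f_{X'})&\le-\ln\E_{X'}e^{-\mathrm{KL}(f_x\|f_{X'})}.\label{eq:HO2}
\end{align}
\end{lemma}
\begin{IEEEproof}
Replacing the posterior of $X$ by the distribution proportional to $\Pr(X=x)\sqrt{f_x(Y)}$ gives $I(X;Y)\ge-\E\ln\E_{X'}\sqrt{f_{X'}(Y)/f_X(Y)}$. Jensen's inequality over $Y$ given $X$ yields \eqref{eq:HO1}. Inequality \eqref{eq:HO2} is Jensen's inequality for the convex log-sum-exp function.
\end{IEEEproof}

\begin{lemma}\label{lem:rate}
Let UE $k$ decode a Gaussian stream with covariance matrix $\mb{A}$, treating Gaussian streams with total covariance matrix $\mb{B}$ as noise. It achieves at least $\ln(1+\mathrm{SINR})-\gamma$, where
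\begin{equation}
\mathrm{SINR}=\frac{\tr(\mb{S}_k\mb{A})}{1+\tr(\mb{S}_k\mb{B})}.
\end{equation}
Dividing both matrices by $a\ge1$ lowers this bound by at most $\ln a$.
\end{lemma}
\begin{IEEEproof}
The rate $\E\ln(1+\mb{h}_k^H(\mb{A}+\mb{B})\mb{h}_k)-\E\ln(1+\mb{h}_k^H\mb{B}\mb{h}_k)$ is achievable, and the second expectation is at most $\ln(1+\tr(\mb{S}_k\mb{B}))$. For $\xi\sim\CN(m,1)$ we have \cite{LM}
\[
\E\ln|\xi|^2=-\gamma+\int_0^{|m|^2}\frac{1-e^{-s}}{s}\,ds\ge\ln(1+|m|^2)-\gamma ,
\]
since the integrand is at least $1/(1+s)$. By scaling, $\E\ln|\xi|^2\ge\ln\E|\xi|^2-\gamma$ for any mean and variance. Write $1+\mb{h}_k^H(\mb{A}+\mb{B})\mb{h}_k=\sum_ic_i|\xi_i|^2$ with possibly constant Gaussian $\xi_i$ such that $\E|\xi_i|^2=1$. Concavity of the logarithm, with weights proportional to $c_i$, bounds the first expectation from below by $\ln\sum_ic_i-\gamma$. The last claim is immediate.
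\end{IEEEproof}

For the key lemma, fix a code of length $n$ and one UE, whose index we drop. Let $X$ be the tuple of all messages, so that each $\mb{x}_t$ is a function of $X$. Let $Y=(y_t,\mb{h}_t)_{t\le n}$.

\begin{lemma}\label{lem:key}
Let $X$ have any distribution and let $W$ be a function of $X$. There are a random label $J$, generated from $X$ and taking at most $e^{n(1+\ell)}$ values, and numbers $\nu_t=\nu_t(J)\ge1$ with the following property. Let $Z=(\mb{S}^{1/2}\mb{x}_t+\sqrt{\nu_t}\,\mb{n}_t)_{t\le n}$ with independent $\mb{n}_t\sim\CN(\mb{0},\mb{I}_M)$. Then
\begin{gather}
\E\Big\{\big\|\mb{S}^{1/2}(\mb{x}_t-\E\{\mb{x}_t|W,J,Z\})\big\|^2\,\Big|\,J\Big\}\le\nu_t\quad\text{for all }t,\label{eq:key1}\\
I(X;Y|W)\ge I(X;Z|W,J)+\sum_t\E\ln\nu_t-H(J|X)-n\ln16 .\label{eq:key2}
\end{gather}
\end{lemma}
\begin{IEEEproof}
\emph{Step 1: Pairs of codewords.} For message tuples $x,x'$ with codeword differences $\boldsymbol{\delta}_t$, put $\sigma_t^2=\boldsymbol{\delta}_t^H\mb{R}\boldsymbol{\delta}_t$ and $m_t=\bar{\mb{h}}^H\boldsymbol{\delta}_t$. For the channel from $X$ to $Y$,
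\begin{equation}
B(x,x')=\prod_t\E\,e^{-|\mb{h}_t^H\boldsymbol{\delta}_t|^2/4}=\prod_t\frac{4}{4+\sigma_t^2}\exp\left(-\frac{|m_t|^2}{4+\sigma_t^2}\right).
\end{equation}
Let $j_t=\lceil\ln(4+\sigma_t^2)\rceil$ and $s=(4+\sigma_t^2)e^{-j_t}\in(1/e,1]$. Since $\sigma_t^2+|m_t|^2=\boldsymbol{\delta}_t^H\mb{S}\boldsymbol{\delta}_t$, factor $t$ is at most
\[
(4e^s/s)\,e^{-j_t}\exp(-e^{-j_t}\boldsymbol{\delta}_t^H\mb{S}\boldsymbol{\delta}_t),
\]
and $4e^s/s\le4e^{1+1/e}<16$. The power constraint gives $\sum_t\sigma_t^2\le4n\,\mathsf{INR}$. Hence $j=(j_t)$ belongs to the set $\mathcal{J}$ of non-negative integer sequences with sum at most $nL$, where $L=1+\ln(4+4\,\mathsf{INR})$. We have $|\mathcal{J}|=\binom{n+\lfloor nL\rfloor}{n}\le(e(1+L))^n\le e^{n(1+\ell)}$, and for all pairs
\begin{equation}\label{eq:mix}
B(x,x')\le16^n\sum_{j\in\mathcal{J}}\exp\Big(-\sum_tj_t-\sum_te^{-j_t}\boldsymbol{\delta}_t^H\mb{S}\boldsymbol{\delta}_t\Big).
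\end{equation}

\emph{Step 2: The label.} Let $X'$ follow the distribution of $X$ given $W=W(x)$, and define
\[
\phi_x(j)=-\ln\E_{X'}\exp\Big(-\sum_te^{-j_t}\boldsymbol{\delta}_t^H\mb{S}\boldsymbol{\delta}_t\Big).
\]
Given $X=x$, draw $J\in\mathcal{J}$ with probabilities proportional to $\exp(-\phi_x(j)-\sum_tj_t)$. The negative logarithm of the normalizing constant equals $\E\{\phi_x(J)+\sum_tJ_t\,|\,X=x\}-H(J|X=x)$. Apply \eqref{eq:HO1} given $W$ and insert \eqref{eq:mix} to get
\begin{equation}\label{eq:gibbs}
I(X;Y|W)\ge\E\,\phi_X(J)+\sum_t\E J_t-H(J|X)-n\ln16 .
\end{equation}
Let $Z^0=(\mb{S}^{1/2}\mb{x}_t+e^{J_t/2}\mb{n}_t)_{t\le n}$, and let $f_{x,j}$ be its density given $X=x$ and $J=j$. Then $\mathrm{KL}(f_{x,j}\|f_{x',j})=\sum_te^{-j_t}\boldsymbol{\delta}_t^H\mb{S}\boldsymbol{\delta}_t$. The reference density $\E_{X'}f_{X',j}$ depends only on $(W(x),j)$. Therefore, by \eqref{eq:HO2},
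\begin{equation}\label{eq:Z0}
I(X;Z^0|W,J)\le\E\,\mathrm{KL}(f_{X,J}\|\E_{X'}f_{X',J})\le\E\,\phi_X(J).
\end{equation}

\emph{Step 3: The noise levels.} For each $j$, minimize
\[
\Phi_j(\mb{u})=I\big(X;(\sqrt{u_t}\,\mb{S}^{1/2}\mb{x}_t+\mb{n}_t)_{t\le n}\,\big|\,W,J=j\big)-\sum_t\ln u_t
\]
over $\mb{u}\in(0,1]^n$. The function is continuous and diverges if some $u_t\to0$, so a minimizer exists. Take the lexicographically smallest one and put $\nu_t(j)=1/u_t$. Comparing it with $u_t=e^{-j_t}$, and using \eqref{eq:gibbs} and \eqref{eq:Z0}, proves \eqref{eq:key2}.

By the I-MMSE identity \cite{GSV}, the derivative of $I(\mb{s};\sqrt{u}\,\mb{s}+\mb{n})$ in $u$ is the total mean squared error of the conditional mean estimate of $\mb{s}$. Apply it to sample $t$, conditioned on $W$, on $J=j$ and on the observations in the other samples. At the minimizer, $\partial\Phi_j/\partial u_t$ is then the left side of \eqref{eq:key1} minus $1/u_t$. This derivative is non-positive because $u_t$ can always be decreased. This proves \eqref{eq:key1}.
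\end{IEEEproof}

\begin{lemma}\label{lem:scalar}
Let $\beta_1\ge\dots\ge\beta_K$, $v_0\ge\dots\ge v_K=0$ and $0\le\delta_k\le v_{k-1}$. Then
\begin{equation}\label{eq:scalar}
\sum_{k=1}^K\ln\frac{1+\beta_kv_{k-1}+\alpha_k\delta_k}{1+\beta_kv_k}\le F(v_0)+\ln2+K\ln\eta
\end{equation}
with $\eta=2K$. If $\delta_k=v_{k-1}-v_k$ for all $k$, it also holds with $\eta=4+2\ln(1+\beta_1v_0)$.
\end{lemma}
\begin{IEEEproof}
Let $m\geq 1$ be the first index with $\beta_mv_m\le1$. Put $p_0=\min(v_{m-1},1/\beta_m)$, where $1/0=\infty$, so that $v_m\le p_0\le v_{m-1}$. Term $k$ of \eqref{eq:scalar} equals
\[
G_k+\ln\left(1+\frac{\alpha_kq_k}{1+\beta_kp_0}\right),\quad\text{where}\quad G_k=\ln\frac{1+\beta_kv_{k-1}}{1+\beta_kv_k},\quad q_k=\delta_k\frac{1+\beta_kp_0}{1+\beta_kv_{k-1}} .
\]
The ratio $(1+\beta v)/(1+\beta v')$ is non-decreasing in $\beta$ when $v\ge v'$. By telescoping,
\[
\sum_{k<m}G_k\le\ln\frac{1+\beta_1v_0}{1+\beta_1v_{m-1}},\qquad
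\sum_{k\ge m}G_k\le\ln(1+\beta_mv_{m-1})\le\ln\frac{1+\beta_1v_{m-1}}{1+\beta_1p_0}+\ln2,
\]
where the last step uses $\beta_mp_0\le1$.

Next we bound the $q_k$. For $k<m$, both $\beta_kv_{m-1}>1$ and $\beta_k\ge\beta_m$ hold, so $\beta_kp_0\ge1$ and
\[
q_k\le2p_0\frac{\beta_k\delta_k}{1+\beta_kv_{k-1}}\le2p_0.
\]
Furthermore, $q_m\le2v_{m-1}/(1+\beta_mv_{m-1})\le2p_0$, and $q_k\le2\delta_k\le2p_0$ for $k>m$. Hence $\sum_kq_k\le2Kp_0$.

If $\delta_k=v_{k-1}-v_k$, then $1-1/x\le\ln x$ gives $q_k\le2p_0G_k$ for $k<m$, while $\sum_{k>m}q_k\le2v_m\le2p_0$. Hence $\sum_kq_k\le(4+2\ln(1+\beta_1v_0))p_0$.

In either case, the powers $p_k=q_k/\eta$ have a sum $p\le p_0\le v_0$. Inserting them into \eqref{eq:F} proves \eqref{eq:scalar}.
\end{IEEEproof}

\section{Proof of Theorem \ref{th:outer}}\label{app:outer}

Let $X=(W_1,\dots,W_K)$ be uniform and let the error probability vanish. By Fano's inequality, $H(W_k|Y_k)=o(n)$. Apply Lemma~\ref{lem:key} to each UE with $W=W_k$ to obtain $J_k$, $\nu_{k,t}$ and $Z_k$. Form $Y_k'$ from $Y_k$ by adding independent Gaussian noise of variance $\nu_{k,t}-1$ to sample $t$. Only the marginal channels matter, so we take the tuples $(J_k,Z_k,Y_k,Y_k')$ independent over $k$ given $X$.

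\emph{Step 1: The degraded output almost determines $(W_k,Z_k)$.} We drop $k$. Given $J$, and when $\nu_t>1$, we have $\mathsf{h}(y_t|y_t')\le\ln\pi e(\nu_t-1)$. The original noise has conditional variance $(\nu_t-1)/\nu_t$ given the total noise. Samples with $\nu_t=1$ contribute nothing. Thus $I(X;Y|Y',J)\le\sum_t\E\ln\nu_t$, and
\begin{equation}\label{eq:deg}
I(X;Y)\le I(X;J)+I(X;Y'|J)+\sum_t\E\ln\nu_t .
\end{equation}
For any $\mb{e}$ independent of $\mb{h}_t$, $\E|\mb{h}_t^H\mb{e}|^2=\E\{\mb{e}^H\mb{S}\mb{e}\}$. The Gaussian entropy bound and \eqref{eq:key1} therefore give $I(X;Y'|W,Z,J)\le n\ln2$. By the chain rule, \eqref{eq:key2} and \eqref{eq:deg},
\begin{align}
I(X;W,Z|Y',J)&=H(W|J)+I(X;Z|W,J)+I(X;Y'|W,Z,J)-I(X;Y'|J)\nonumber\\
&\le H(W)+I(X;Y|W)-I(X;Y)+H(J|X)+I(X;J)+n\ln32\nonumber\\
&=H(W|Y)+H(J)+n\ln32 .\label{eq:knows}
\end{align}

\emph{Step 2: Pooling the UEs.} Let $\mb{J}=(J_1,\dots,J_K)$ and $T_k=(W_i,Z_i)_{i\le k}$. Define
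\[
\mb{Q}_{k,t}=\E\{\mathrm{Cov}(\mb{x}_t|T_k,\mb{J})\,|\,\mb{J}\}.
\]
For every value of $\mb{J}$, $\mb{Q}_{0,t}\succeq\dots\succeq\mb{Q}_{K,t}\succeq\mb{0}$. Also, $\sum_t\E\,\tr(\mb{Q}_{0,t})\le nP$.

Given $X$, the variables $T_{k-1}$ and $(J_i)_{i\ne k}$ are independent of $(W_k,Z_k,Y_k',J_k)$. Adding them to the conditioning cannot increase the left side of \eqref{eq:knows}. Hence
\begin{equation}\label{eq:incr}
I(X;W_k,Z_k|T_{k-1},\mb{J})\le I(X;Y_k'|T_{k-1},\mb{J})+H(J_k)+n\ln32+o(n).
\end{equation}
Write $a_t=\tr(\mb{S}_k\mb{Q}_{k-1,t})$ and $b_t=\tr(\mb{S}_k\mb{Q}_{k,t})\le a_t$. The Gaussian entropy bound and $\nu_{k,t}\ge1$ give
\begin{equation}\label{eq:dpc}
I(X;Y_k'|T_{k-1},\mb{J})\le\sum_t\E\ln\Big(1+\frac{a_t}{\nu_{k,t}}\Big)\le\sum_t\E\ln\frac{1+a_t}{1+b_t}+\sum_t\E\ln\Big(1+\frac{b_t}{\nu_{k,t}}\Big).
\end{equation}
Extra observations reduce the mean squared error, so \eqref{eq:key1} implies $\E\{b_t|J_k\}\le\nu_{k,t}$. The last sum in \eqref{eq:dpc} is thus at most $n\ln2$.

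\emph{Step 3: Summation.} For every $m$,
\[
H(W_1,\dots,W_m)\le I(X;\mb{J},T_m)\le\sum_{k=1}^KH(J_k)+\sum_{k\le m}I(X;W_k,Z_k|T_{k-1},\mb{J}).
\]
Multiply by $\mu_m-\mu_{m+1}$, with $\mu_{K+1}=0$, and sum over $m$. By \eqref{eq:incr}, \eqref{eq:dpc} and $H(J_k)\le n(1+\ell)$,
\begin{equation}\label{eq:persample}
\sum_k\mu_kr_k\le\frac1n\sum_t\E\,D\big(\tr(\mb{Q}_{0,t})\big)+K(2+2\ell+\ln64)+o(1).
\end{equation}
Scaling the matrices in \eqref{eq:D} shows that $D(P')\le D(P)+K\ln(1+P'/P)$. By Jensen's inequality, the first term of \eqref{eq:persample} is at most $D(P)+K\ln2$. Since $2+\ln128<7$, we obtain \eqref{eq:outer}.

\section{Proof of Theorem \ref{th:sum} and Corollary \ref{cor:mmse}}\label{app:sum}

\emph{Upper bound.} Use Theorem~\ref{th:outer} with unit weights and the order $\beta_1\ge\dots\ge\beta_K$. We may take $\mb{Q}_K=\mb{0}$. Put $v_k=\tr(\mb{Q}_k)$ and $\delta_k=v_{k-1}-v_k$. By \eqref{eq:ab}, term $k$ of \eqref{eq:D} is at most $\ln(1+\alpha_k\delta_k/(1+\beta_kv_k))$, which is at most term $k$ of \eqref{eq:scalar}. Evaluating $\mb{S}_1$ on a unit vector orthogonal to $\bar{\mb{h}}_1$ shows that $\beta_1P\le\mathsf{INR}$. The second choice of $\eta$ in Lemma~\ref{lem:scalar} thus satisfies $\ln\eta\le\ell+\ln2$. As $F$ is non-decreasing,
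\begin{equation}\label{eq:DF}
D(P)\le F(P)+K(\ell+2\ln2),
\end{equation}
which proves \eqref{eq:sumup}.

\emph{Lower bound.} By continuity it suffices to consider powers with $p>0$. Call UE $k$ active if $\alpha_kp_k\ge1$. An inactive UE contributes at most $\ln2$ to \eqref{eq:F}. Give each active UE a private stream with covariance matrix $p_k\mb{w}_k\mb{w}_k^H$. Let $\mb{Q}=\sum_{k=1}^Kp_k\mb{w}_k\mb{w}_k^H$. Add a common stream with covariance matrix $(P/p)\mb{Q}$, which carries data for UE~$1$ and is decoded by UE~$1$ and by the active UEs.

The common SINR at UE $k$ is at least $(P/p)\,x_k/(1+x_k)$, where $x_k=\tr(\mb{S}_k\mb{Q})$. An active UE has $x_k\ge1/c$, so its common SINR is at least $P/(2cp)$. UE~$1$ has $x_1\ge\beta_1p$. Since $P/p\ge(1+\beta_1P)/(1+\beta_1p)$, all these UEs satisfy
\[
1+\mathrm{SINR}\ge\frac{1}{2c}\cdot\frac{1+\beta_1P}{1+\beta_1p}.
\]
The private SINR of an active UE is at least $c^{-2}\alpha_kp_k/(1+\beta_kp)$. The total power is at most $2P$, so we halve all covariance matrices. By Lemma~\ref{lem:rate} and $\ln4+\gamma<2$, each of the $K+1$ terms of \eqref{eq:F} is attained up to $2+2\ln c$. This proves \eqref{eq:sumlow}.

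\emph{MMSE estimates.} For the upper bound, condition on the entire sequence of estimates. The channels are then Rician with covariance matrices $\mb{C}_k$ and known means that vary with $t$. Lemma~\ref{lem:key} and Appendix~\ref{app:outer} hold verbatim with $\mb{S}_k$ and $D$ depending on $t$, and the Fano terms are $o(n)$ on average. The order of the $\beta_k$ does not depend on $t$. We can therefore apply \eqref{eq:DF} in every sample and average over the estimates.

For the lower bound, select the powers and beams as functions of the current estimates. Sort the samples by their set of active UEs and use separate codebooks in each of these finitely many classes. The ergodic rate of a stream in a class is at least the average of the bounds above.

\section{Proof of Theorem \ref{th:region}}\label{app:region}

\emph{Part (a), upper bound.} Apply Theorem~\ref{th:outer} with unit weights to a subset $\mathcal{S}$, labeled $1,\dots,m$ by decreasing $\beta_k$. With $v_k=\tr(\mb{Q}_k)\le P$ and $\alpha_{k+1}\ge\beta_k$, the objective in \eqref{eq:D} is at most
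\[
A_1+\sum_{k<m}\ln\frac{1+\alpha_{k+1}v_k}{1+\beta_kv_k}\le A_1+\sum_{k<m}(A_{k+1}-B_k).
\]
This is the right side of \eqref{eq:poly}. It is non-negative and non-decreasing in $\mathcal{S}$, because $\min_kA_k\ge\max_kB_k$. Applying the bound to the UEs of $\mathcal{S}$ with $r_k>7+2\ell$ proves the claim.

\emph{Part (a), lower bound.} For $\mb{r}$ in the polytope, put $e_k=r_k-A_k+B_k$, $\mathcal{A}=\{k:e_k>0\}$ and $s=\sum_{k\in\mathcal{A}}e_k$. The constraint for $\mathcal{A}$ gives $s\le B_k$ for $k\in\mathcal{A}$, and hence $s\le A_k$ for all $k$. For $k\notin\mathcal{A}$, the constraint for $\mathcal{A}\cup\{k\}$ and $e_k\le0$ give $r_k\le A_k-\max(B_k,s)$. It therefore suffices to deliver the private rates $A_k-\max(B_k,s)$ and a common rate $s$, which is divided among the UEs in $\mathcal{A}$.

Use the scheme of Appendix~\ref{app:sum} with $p=Pe^{-s}$ and $p_k=p/K$, serving all UEs. For the private streams,
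\[
1+\mathrm{SINR}\ge\frac{1+\alpha_kp}{c^2K(1+\beta_kp)}\ge\frac{e^{A_k-\max(B_k,s)}}{2c^2K}.
\]
Since $s\le A_k$, we have $x_k\ge(1-e^{-s})/(cK)$. For the common stream, this gives
\[
1+\mathrm{SINR}\ge\frac{1+e^sx_k}{1+x_k}\ge\frac{e^s}{2cK}.
\]
After halving the powers, Lemma~\ref{lem:rate} bounds the two losses by $2+2\ln c+\ln K$ and $2+\ln c+\ln K$.

\emph{Part (b).} The Gaussian entropy bound gives $r_k\le A_k$. With unit weights, $D(P)\le A_1+E_2$ in the order $(1,2)$, and $D(P)\le A_2+E_1$ in the other order. Together with $A_k\le A_{3-k}+E_k$, this proves the upper bound.

By symmetry and time sharing, it remains to approach the corner $(A_1,r)$, where $r=\min(E_2,A_2+E_1-A_1)\ge0$. Divide a maximizer $\mb{Q}$ of \eqref{eq:E} by $1+\tr(\mb{S}_{3-k}\mb{Q})$, and scale it down further if needed. This gives private covariance matrices $\mb{P}_1,\mb{P}_2$ of trace at most $P$ with
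\[
1+\tr(\mb{S}_1\mb{P}_1)=e^{E_1},\qquad1+\tr(\mb{S}_2\mb{P}_2)=e^{r},\qquad\tr(\mb{S}_{3-k}\mb{P}_k)\le1 .
\]
Let the common stream have covariance matrix $P(\mb{u}_1\mb{u}_1^H+\mb{u}_2\mb{u}_2^H)$, where $\mb{u}_k$ is a principal unit eigenvector of $\mb{S}_k$. Then $1+\mathrm{SINR}$ is at least $e^{E_1}/2$ and $e^r/2$ for the private streams, and at least $e^{A_1-E_1}/2$ for the common stream at both UEs. After dividing the powers by $4$, each stream loses at most $\ln8+\gamma<3$. Assigning the common stream to UE~$1$ completes the proof.

\section{Proof of Theorem \ref{th:sharp}}\label{app:sharp}

\subsection*{Part (a)}

Here we apply Lemma~\ref{lem:key} sequentially, in the order $\beta_1\ge\dots\ge\beta_K$. Let $T_0$ be empty. For $k<K$, apply the lemma to UE $k$, with $W=W_k$ and with the conditional distribution of $X$ given $T_{k-1}$. Set $T_k=(T_{k-1},W_k,J_k,Z_k)$ and $V_{k,t}=\tr\,\mathrm{Cov}(\mb{x}_t|T_k)$.

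We have $I(X;J_k|W_k,T_{k-1})+H(J_k|X,T_{k-1})\le n(1+\ell)$. Hence \eqref{eq:key2} and Fano's inequality give
\[
I(X;T_k|T_{k-1})\le I(X;Y_k|T_{k-1})-\sum_t\E\ln\nu_{k,t}+n(1+\ell+\ln16)+o(n).
\]
For the last UE, $H(W_K|T_{K-1})\le I(X;Y_K|T_{K-1})+o(n)$. The Gaussian entropy bound and \eqref{eq:key1} give
\[
I(X;Y_k|T_{k-1})\le\sum_t\E\ln(1+\alpha_kV_{k-1,t}),\qquad\E\ln(1+\beta_kV_{k,t})\le\E\ln(2\nu_{k,t}).
\]
The sums $v_{k,t}=\sum_{i=k}^{K-1}V_{i,t}$ are non-increasing in $k$, and $v_{K,t}=0$. For $k<K$ they satisfy $v_{k,t}\ge V_{k,t}$ and $\E\{v_{k,t}|T_k\}\le KV_{k,t}$. Thus $\E\ln(1+\beta_kv_{k,t})\le\E\ln(1+\beta_kV_{k,t})+\ln K$. Summing over $k$,
\[
\frac{H(X)}{n}\le\frac1n\sum_t\E\sum_{k=1}^K\ln\frac{1+\alpha_kv_{k-1,t}}{1+\beta_kv_{k,t}}+(K-1)\big(\ell+1+\ln(32K)\big)+o(1).
\]
By Lemma~\ref{lem:scalar} with $\delta_k=v_{k-1,t}$, the inner sum is at most $F(v_{0,t})+\ln2+K\ln(2K)$. Scaling the powers in \eqref{eq:F} gives $F(P')\le F(P)+(K+1)\ln(1+P'/P)$. Since $\frac1n\sum_t\E\,v_{0,t}\le KP$, Jensen's inequality proves part (a).

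\subsection*{Part (b)}

Let $N\to\infty$ through the integers, and let $\Theta$ be a large constant to be chosen from $K$ and $\epsilon$. Implied constants may depend on $K$ and $\Theta$.

\emph{Step 1: The channels.} Let $\mb{e}_0,\dots,\mb{e}_K$ be the standard basis of $\mathbb{C}^{K+1}$, and set
\[
d_1=(\ln N)^2,\qquad d_{k+1}=d_k^2,\qquad\beta_K=N^{2KN},\qquad\beta_{k-1}=\beta_ke^{d_k}.
\]
The channel of UE $k$ is $\sqrt{\beta_k}(e^{d_k/2}\mb{e}_k+\mb{g})$, where $\mb{g}\sim\CN(\mb{0},\mb{I}_{K+1})$ is drawn independently for each UE and sample. With $\alpha_k=\beta_k(1+e^{d_k})$ and $\mb{w}_k=\mb{e}_k$, the UEs are $1$-separable. The power $P$ is a constant that exceeds the powers of the signals below, so $\ell=(1+o(1))\ln N$.

Put $\Lambda=\ln\beta_K+\sum_kd_k=\ln\beta_1+d_1$. Private term $k$ in \eqref{eq:F} is at most $\ln(1+2\alpha_kp)-\ln(1+\beta_kp)$. Since $\alpha_k\le2\beta_{k-1}$ for $k\geq2$, these terms telescope up to constants, and
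\begin{equation}\label{eq:FL}
F(P)\le\max_{p\le P}\ln\frac{(1+\beta_1P)(1+2\alpha_1p)}{1+\beta_1p}+O(1)=\Lambda+O(1).
\end{equation}

\emph{Step 2: The constellation.} Let $i_k=(k-1)N$ and $\mb{v}_k=\mb{e}_{k+1}+\dots+\mb{e}_K$. Let $z_1,\dots,z_{i_K}$ be independent complex digits whose real and imaginary parts are independent and uniform on $\{0,\dots,N-2\}$. Let $u_1,\dots,u_K$ be independent and uniform on the disc of radius $1/5$. For $i_k<i\le i_{k+1}$, put $\theta_i=\Theta(2(i-i_k)/N-1)$. The input is the bounded vector
\begin{equation}
\mb{x}=\sum_{k=1}^{K-1}\ \sum_{i=i_k+1}^{i_{k+1}}N^{-i}\big(z_i\mb{v}_k+\theta_i\,\mathrm{Re}(z_i)\,\mb{e}_0\big)+\sum_{k=1}^KN^{-i_k}u_k\mb{e}_k .
\end{equation}
We claim that
\begin{align}
\mathsf{h}(y_k|u_1,\dots,u_{k-1},\mb{g})&\ge\ln\beta_k+d_k-O(1),&&k\le K,\label{eq:big}\\
\mathsf{h}(y_k|u_1,\dots,u_k,\mb{g})&\le\ln\beta_k-(1-\epsilon/2)\ln N+O(1),&&k<K.\label{eq:small}
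\end{align}

\emph{Step 3: Proof of \eqref{eq:big}.} Fix $\mb{g}$ with $\|\mb{g}\|\le N$. Condition also on the noise, on the digits after position $i_k$, and on $u_{k+1},\dots,u_K$. Up to a shift, $y_k/\sqrt{\beta_ke^{d_k}}$ equals
\[
\sum_{i\le i_k}N^{-i}(z_i+\varepsilon_i)+N^{-i_k}(1+o(1))u_k,
\]
where $\varepsilon_i$ is a function of $z_i$ and $|\varepsilon_i|=O(N^2e^{-d_k/2})\le N^{-3}$.

Consider two digit strings that first differ at position $i$. If $i=i_k$, their sums are at least $N^{-i_k}/2$ apart. If $i<i_k$, their distance is at least
\[
N^{-i}\Big(1-\frac{N-2}{N-1}-4N^{-3}\Big)\ge\frac{N^{-i-1}}{2}\ge\frac{N^{-i_k}}{2}.
\]
The discs traced by $u_k$ around these sums are therefore disjoint. The entropy of the displayed variable is $2i_k\ln(N-1)-2i_k\ln N+O(1)=O(1)$.

The event $\|\mb{g}\|>N$ has probability $O(e^{-N^2/2})$, and the entropy of $y_k$ is always at least that of the noise. Since $\ln\beta_k+d_k=O(N\ln N)$, this event costs $o(1)$.

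\emph{Step 4: Proof of \eqref{eq:small}.} The digits after position $i_k$, and $u_{k+1},\dots,u_K$, have no component along $\mb{e}_k$. Their total amplitude is $O(N^{-i_k})$. The earlier digits have entropy at most $2i_k\ln N$. For every $\mb{g}$, the entropy in question is thus at most $\ln\beta_k+\ln(1+\|\mb{g}\|^2)+O(1)$.

Let $\xi=\mathrm{Re}(\mb{g}^H\mb{e}_0/\mb{g}^H\mb{v}_k)$. Choose $\Theta$ so that, for every $k<K$, the event
\[
|\xi|\ge1/\Theta,\qquad|\mb{g}^H\mb{v}_k|\ge1/\Theta,\qquad\|\mb{g}\|\le\Theta
\]
has probability at least $1-\epsilon/2$. Fix $\mb{g}$ in this event. Since $-1/\xi\in[-\Theta,\Theta]$, there is a position $i^*\in(i_k,i_{k+1}]$ such that
\[
|1+\xi\theta_i|=O\big((i-i^*+1)/N\big),\qquad i^*\le i\le i_{k+1}.
\]
Reveal the digits before $i^*$, whose entropy is at most $2(i^*-1)\ln N$. Subtract the known terms from $y_k$ and divide by $\sqrt{\beta_k}\,\mb{g}^H\mb{v}_k$. The real part of the remaining signal is
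\[
\sum_{i=i^*}^{i_{k+1}}N^{-i}(1+\xi\theta_i)\,\mathrm{Re}(z_i)+O(N^{-i_{k+1}})=O(N^{-i^*}).
\]
Its imaginary part is $O(N^{1-i^*})$, and the noise has standard deviation $O(N^{-KN})$. The entropy for this $\mb{g}$ is therefore at most
\[
\ln\beta_k+2(i^*-1)\ln N+(1-2i^*)\ln N+O(1)=\ln\beta_k-\ln N+O(1).
\]
Averaging over $\mb{g}$ proves \eqref{eq:small}.

\emph{Step 5: The code.} Phase $0$ has $n$ samples. For $k<K$, message $k$ is encoded by a random codebook for $u_k$. Message $K$ is encoded by a random codebook for $u_K$ and the digits. By \eqref{eq:big} and \eqref{eq:small}, UE $k$ can decode its message if it knows messages $1,\dots,k-1$, at the rates
\[
\rho_k=d_k+(1-\epsilon/2)\ln N-O(1)\quad(k<K),\qquad\rho_K=\ln\beta_K+d_K-O(1).
\]

For $k=1,\dots,K-1$, phase $k$ has $\lceil3n/d_k\rceil$ samples. The BS sends message $k$ again, in a Gaussian stream with covariance matrix $\mb{v}_k\mb{v}_k^H$. It adds fresh data for UE $k$ in a Gaussian stream with covariance matrix $\mb{e}_k\mb{e}_k^H$. By Lemma~\ref{lem:rate}, every UE $i>k$ can decode the first stream at rate $d_{k+1}-O(1)=d_k^2-O(1)$. This suffices because $\rho_k\le2d_k$.

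Each UE thus obtains the messages that it needs and decodes its own message from phase $0$. UE $k<K$ then cancels the first stream of phase $k$ and decodes its fresh data at rate
\[
\ln\beta_k+d_k-O(1)=\Lambda-\sum_{i<k}d_i-O(1).
\]
Relative to $\Lambda$ nats per sample, phase $0$ gains $n[(K-1)(1-\epsilon/2)\ln N-O(1)]$ nats. Each other phase loses $O(n)$ nats, since $\sum_{i<k}d_i\le d_k$. The total length is $(1+o(1))n$. Hence
\[
\Cs\ge\Lambda+(1-\epsilon/2-o(1))(K-1)\ln N .
\]
Together with \eqref{eq:FL} and $\ell=(1+o(1))\ln N$, this proves part (b).

\end{document}
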